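# Facets and a cascade of first-order transitions in self-bound supersolid stripe droplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spin-orbit-coupled Bose mixture can form a self-bound droplet with supersolid stripes. In two dimensions, the droplet was predicted to lose its stripes in a first-order transition as the Rabi coupling grows. We study the exact minimizers of the same extended Gross-Pitaevskii functional and show that they exist for every atom number. For weak spin-orbit or weak Rabi coupling, we prove that the stripes lock to the surface of a large droplet. The ground state then undergoes infinitely many first-order transitions as the atom number grows. For weak enough spin-orbit coupling, a sweep of the Rabi coupling crosses arbitrarily many transitions inside the stripe phase. We also prove that the droplet has two flat facets, whose length is a finite fraction of its diameter.

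---

Quantum fluctuations can hold an attractive Bose mixture together as a dilute liquid [1,2]. Droplets of this kind have been made from potassium [3]. Like ordinary drops, they are round. Crystals behave differently: they grow by whole layers, and a positive step energy gives them flat faces [4].

A supersolid shares properties of both. Raman spin-orbit coupling (SOC) produces one in the form of stripes [5,6]. Sachdeva, Nilsson Tengstrand and Reimann [7] showed numerically that such stripes can be self-bound in two dimensions. Using also a two-mode ansatz for the infinite liquid, they found one first-order transition to a zero-momentum droplet. Striped droplets were subsequently obtained in three dimensions with an SOC-dependent fluctuation energy [8], and in one dimension [9]. Closest to the present work, Kaur *et al.* [10] computed one-dimensional droplets with up to six density peaks. They saw the number of peaks jump as the atom number or the Rabi coupling changed.

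It is natural to ask whether a self-bound supersolid grows and takes its shape as a crystal does. In two dimensions this is not evident. The edge is curved, and the stripes can slide and bend to accommodate it. The facet theorems we know of [11,12] assume an imposed periodic medium, which has no such freedom. In this Letter we prove both layered growth and faceting, without an ansatz, in two ranges of parameters.

We use the functional of Ref. [7] at zero detuning,

$$E=\int\Big[\psi^\dagger\Big(\frac{(p_x-\gamma\sigma_z)^2+p_y^2}{2}+\frac\Omega2\sigma_x\Big)\psi+\frac g2(\psi^\dagger\sigma_z\psi)^2+\lambda n^2\ln\frac n{\sqrt e}\Big]dx\,dy,\tag{1}$$

with $n=|\psi|^2$ and $\lambda=g^2/8\pi$. A ground state is a minimizer in $H^1(\mathbb R^2;\mathbb C^2)$ at fixed $N=\int n$.

Put $n_0=e^{-1/2}$, measure lengths in units of $(\lambda n_0)^{-1/2}$, and define

$$u=\frac{(\psi_1,-\psi_2)}{\sqrt{n_0}},\quad \varepsilon=\frac{\gamma}{\sqrt{\lambda n_0}},\quad \omega=\frac\Omega{\gamma^2},\quad \eta=\varepsilon\omega,\quad Q=\lambda N=\pi R^2 .$$

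Write $r=|u|$, $\rho=r^2$, $s=u^\dagger\sigma_zu$, $J=i\varepsilon\sigma_z$ and $D=\partial_x-J$. Then $\int\rho=Q$ and $E=n_0\mathcal E-(\lambda n_0+\Omega/2)N$, where

$$\mathcal E=\int\Big[\tfrac12|u_y|^2+\tfrac12|Du|^2+\tfrac12\omega\varepsilon^2|u_1-u_2|^2+U_0\Big],\qquad U_0=\frac{4\pi}{g}s^2+W(\rho).\tag{2}$$

Here $W(\rho)=\rho(\rho\ln\rho-\rho+1)\ge\rho(1-r)^2$.

Without Rabi coupling, a flat edge has the profile $f$ given by $f'=-\sqrt{2W(f^2)}$, $f(0)=1/2$. Its line tension is $\sigma=\int_0^1\sqrt{2W(t^2)}\,dt$. The probability density $q=-(f^2)'$ decays exponentially. Its Fourier transform $\hat q(k)=\int qe^{ikx}dx$ is therefore analytic, with only isolated real zeros.

We fix any $g>0$ and consider two regimes, in both of which $\eta$ is small.

- **(A) Weak SOC.** Here $\varepsilon$ is small and $\omega$ lies in a fixed interval $[\omega_1,\omega_2]\subset(0,\pi^2/8)$.
- **(B) Weak Rabi coupling.** Here $\omega$ is small and $\varepsilon$ lies in a fixed compact interval of $(0,\infty)$ on which $\hat q(2\varepsilon)\ne0$. This covers every $\gamma$ outside a discrete set.

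Let $\mathsf K$ and $\mathsf E$ be the complete elliptic integrals, with modulus $k$ fixed by $\omega=\pi^2k^2/8\mathsf E^2$. Set

$$d_0=\frac{4\mathsf K\mathsf E}{\pi\varepsilon},\qquad M_0=\frac{2R}{d_0}=\frac{\gamma}{2\mathsf K\mathsf E}\sqrt{\frac{\pi N}{n_0}}.\tag{3}$$

The length $d_0$ increases with $\omega$ and diverges at $\omega=\pi^2/8$. Finally, let $Z(r)$ be a smooth step from $0$ for $r\le1/4$ to $1$ for $r\ge3/4$.

**Theorem.** *Fix regime (A) or (B) and $0<\alpha\le0.1$. For all sufficiently small $\eta>0$ there is an $N_0$, uniform on compact sets of such parameters, for which the following holds when $N\ge N_0$.*

*(i) Every ground state has an integer stripe number $M$, with $|M/M_0-1|\le\alpha$. It is defined by the winding of the relative phase along the symmetry axis $y=0$.*

*(ii) Take a continuous path of allowed $(N,\gamma,\Omega)$ along which $M_0$ changes by a factor larger than $(1+\alpha)/(1-\alpha)$. At some point of the path, two ground states with different $M$ coexist. No continuous choice of ground state along the path exists.*

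*(iii) For fixed $(g,\gamma,\Omega)$ there is an $a>0$ such that every ground state has an interval $I$ of length comparable to $R$ with*

$$\sup_{|y|\le aR}\int\big|Z(r(x,y))-\mathbf 1_I(x)\big|\,dx=o(R)\qquad(N\to\infty).\tag{4}$$

We call the coexistence points in (ii) first-order transitions. At fixed couplings, every interval $[N,(1+5\alpha)N]$ with $N\ge N_0$ contains one. In regime (A) at fixed $N$, a sweep from $\omega_1$ to $\omega_2$ crosses at least $\lfloor(3\alpha)^{-1}\ln[d_0(\omega_2)/d_0(\omega_1)]\rfloor$ of them. This number is arbitrarily large for small enough $\gamma$.

Statement (iii) says that the central band of the droplet is a rectangle. Its two sides are facets parallel to the stripes. For a disc, the left side of (4) would be of order $a^2R$.

We now turn to the proof. We first construct the bulk stripes and their edges, and then treat the droplet as a family of slices $u(\cdot,y)$.

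***Self-binding:*** This step needs no small parameter. Reference [13] treats the scalar equation without SOC.

**Proposition.** *For all $g,\gamma,\Omega,N>0$ there is a ground state, with energy below that of $N$ free atoms. Each ground state is even in $y$ about a unique line, taken as $y=0$, and does not vanish identically on it. If the parameters converge, a subsequence of ground states converges in $H^2$, after translations, to a ground state.*

*Proof.* Multiply a lowest single-particle plane wave by a real envelope of width $L$. The kinetic cost is $O(L^{-2})$, while the logarithm gains $cL^{-2}\ln L$. So the infimum $\mathcal E_{\min}(Q)$ lies below the free threshold.

A minimizing sequence is bounded in $H^1$. It cannot tend to zero in $L^4$, since the nonlinear terms would then disappear. By Lions' lemma [14] it has, after translations, a nonzero weak limit $u$ of mass $Q_1\le Q$.

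For $t>1$, the stretch $y\to y/t$ multiplies the mass of any nonzero function by $t$ and its energy by less than $t$. If $Q_1<Q$, it follows that

$$\mathcal E[u]>\frac{Q_1}{Q}\mathcal E_{\min}(Q),\qquad \mathcal E_{\min}(Q-Q_1)\ge\frac{Q-Q_1}{Q}\mathcal E_{\min}(Q).$$

This contradicts the Brezis-Lieb inequality $\mathcal E_{\min}(Q)\ge\mathcal E[u]+\mathcal E_{\min}(Q-Q_1)$ [15]. Thus the convergence is strong in $L^2$, and then in $H^1$. The same argument applies with converging parameters, and the Euler-Lagrange equation upgrades the convergence to $H^2$.

For the symmetry we follow Lopes [16]. Bisect the mass by a horizontal line and reflect the half with the lower energy. The result is a ground state that agrees with $u$ on a half-plane, so it equals $u$ by unique continuation. Unique continuation also forbids $u$ and $u_y$ to vanish together on the line. The bisecting line is therefore unique. ∎

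***Bulk stripe phase:*** Until the end of Lemma 2, the constants $c,C$ do not depend on $\eta$. A prime on a field denotes $\partial_x$.

Let $\varphi=\frac12\arg(u_1\bar u_2)$, defined modulo $\pi$. Fix a smooth cutoff $\zeta(r,s)$ equal to $1$ near $(1,0)$. We take its support so small that $U_0$ is uniformly convex in $(r,s)$ there.

Put $v_h(\varphi)=(2h+2\omega\sin^2\varphi)^{1/2}$. For $\omega<\pi^2/8$ there is a unique $h_0>0$ for which $v_0:=v_{h_0}$ has mean $1$ over $\varphi$. Then $v_0=1+O(\omega)$, and

$$\Gamma(\varphi)=\int_0^\varphi(v_0-1)$$

is odd and $\pi$-periodic. The equation $\varphi'=\varepsilon v_0$ describes Dzyaloshinskii's soliton lattice [17], in which $\varphi$ advances by $\pi$ over the length $d_0$.

We need an exact version of this state, because an error in the bulk energy would swamp the surface energy. We seek

$$u_*=r_*(\varphi)\,(e^{i\varphi},e^{-i\varphi})/\sqrt2,\qquad \varphi'=\varepsilon v(\varphi),$$

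with $r_*$ and $v$ of period $\pi$. The chemical potential is written $\mu_0=\varepsilon^2(\frac12-h)$, with $|h-h_0|\le c\omega$. Let dots denote $\partial_\varphi$. The condition of zero pressure and the radial equation are

$$v^2(r_*^2+\dot r_*^2)=r_*^2v_h^2+\frac{2W}{\varepsilon^2},\qquad \varepsilon^2v\,\partial_\varphi(v\dot r_*)=\varepsilon^2r_*(v^2-2v+v_h^2)+2r_*W'.\tag{5}$$

Since $\varphi'\ne0$, these imply the equation for $\varphi$. The remaining field equations hold by the symmetry $(u_1,u_2)\to(\bar u_2,\bar u_1)$.

Set $r_*=1+\varepsilon\eta z$. The first equation gives $v=v_h+\eta^2v_1(\varphi,z,\varepsilon\dot z)$, and the second becomes

$$4z-\varepsilon^2v_h^2\ddot z=\frac{2v_h(1-v_h)}{\omega}+\eta\,\mathcal R(\varphi,z,\varepsilon\dot z,\varepsilon^2\ddot z).\tag{6}$$

The functions $v_1$ and $\mathcal R$ are smooth, with uniform bounds on bounded sets. Apply the maximum principle to the linear operator on the left and to its derivatives. It shows that the inverse is uniformly bounded from periodic $C^5$ functions into the norm $\|z\|_{C^5}+\varepsilon\|\dot z\|_{C^5}+\varepsilon^2\|\ddot z\|_{C^5}$. Hence (6) is solved by contraction, continuously in $h$.

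The function $z$ is not constant, so the density is modulated. In regime (B) its leading contrast is $\Omega/[2(\gamma^2+\lambda n_0)]$, in agreement with perturbation theory [18].

Now define

$$\Sigma(\varphi)=\varepsilon\int_0^\varphi\big[r_*^2(v-1)+v\dot r_*^2\big].$$

The integrand is $v_h-1+O(\eta^2)$. By the intermediate value theorem we can choose $h=h_0+O(\eta^2)$ so that $\Sigma$ is periodic. Then $\Sigma=\varepsilon\Gamma+O(\eta^2)$.

The phase rotations and translates of $u_*$ fill the torus $\mathcal T=\{r=r_*(\varphi),\,s=0\}\subset\mathbb C^2$. Write $|u|_*$ for the distance from $u$ to $\mathcal T\cup\{0\}$. Following the subsolution method of Hamilton-Jacobi theory [19], we introduce

$$S=\zeta\big[\Sigma(\varphi)+\varepsilon v\dot r_*\,(r-r_*(\varphi))\big],\qquad b=Ju+\nabla S,$$

$$Y=\tfrac12\omega\varepsilon^2|u_1-u_2|^2-\mu_0\rho,\qquad U=U_0+Y-\nabla S\cdot Ju-\tfrac12|\nabla S|^2 .$$

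Gradients and dot products here refer to $\mathbb C^2=\mathbb R^4$. Completing the square gives the identity

$$\tfrac12|Du|^2+U_0+Y=\tfrac12|u'-b(u)|^2+U(u)+\frac{d}{dx}S(u).\tag{7}$$

For a slice $u\in H^1(\mathbb R)$, define its mass and excess energy by

$$m(u)=\int\rho\,dx,\qquad F(u)=\int\big[\tfrac12|u'-b|^2+U\big]dx .$$

Then $\mathcal E-\mu_0Q=\int[\frac12\|u_y\|^2+F]\,dy$, where $\|\cdot\|$ is the norm of $L^2(dx)$.

**Lemma 1.** *We have $U\ge c|u|_*^2$, and $U\le C|u|_*^2$ on bounded sets. With $\theta=\eta^{3/5}$ and $\Phi(r)=\int_0^{\min(r,1-\theta)}\sqrt{2W(t^2)}\,dt$,*

$$\tfrac12|u_y|^2+\tfrac12|u_x-b|^2+U\ge(1-C\eta^{2/5})\,|\nabla_{x,y}\Phi(r)|.\tag{8}$$

*Proof.* The definition of $S$ gives $\nabla S=Du_*$ on $\mathcal T$, that is, $u_*'=b(u_*)$. The first equation of (5) then says that $U=0$ on $\mathcal T$. The Euler-Lagrange equation of the right side of (7) says that $\nabla U=0$ there.

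Moreover, $S=O(\eta)$ in $C^3$. Hence $U-U_0=O(\eta)$ in $C^2$ on bounded sets, and $|U-U_0|\le C\eta\rho$ everywhere. The bounds on $U$ follow from convexity near $\mathcal T$ and from $U_0\ge c\rho$ elsewhere.

Near $\mathcal T$ we also have $|U-U_0|\le C\eta(\sqrt{U_0}+\eta)$. So for $r\le1-\theta$ we have $U\ge(1-C\eta/\theta)W$. There, the radial component of $b$ obeys $|b_r|\le|\nabla S|\le C(\eta/\theta)\sqrt W$. The left side of (8) is at least $\sqrt{2U}\,(|\nabla r|-|b_r|)$, and (8) follows. This is the Modica-Mortola argument [20]. ∎

Thus $u_*$ is the bulk ground state and $\mu_0$ is its energy per particle. We record three further facts.

**(S1)** The field $b$ is Lipschitz, tangent to $\mathcal T$ and zero at $0$. Hence $|(|u|_*)'|\le|u'-b|+C|u|_*$. Over any interval, $|u|_*^2$ therefore changes by at most $C$ times the contribution of that interval to $F$.

**(S2)** A slice with bounded $F$ and large mass $m$ is near $\mathcal T$ on a set of measure at least $cm$. It therefore comes within $Cm^{-1/2}$ of $\mathcal T$.

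**(S3)** For a real function $0\le\tilde f\le1$, the left side of (8) evaluated on $\tilde fu_*$ equals
$$\tfrac12|\nabla\tilde f|^2+W(\tilde f^2)+O(\eta)\big[|\nabla\tilde f|^2+\min(\tilde f,1-\tilde f)^2\big].$$
Indeed, $U(\tilde fu_*)-W(\tilde f^2)$ is $O(\eta)$ in $C^2$ and has double zeros at $\tilde f=0$ and $\tilde f=1$.

***Locking of the stripes to an edge:*** We count stripes with the real-valued functional

$$\mathcal M(u)=\frac1\pi\int\zeta\,\varphi'\,dx,$$

which is continuous on $H^1(\mathbb R)$. An edge placed at stripe phase $\vartheta$ will be shown to have the Melnikov-type [21] energy

$$P(\vartheta)=\varepsilon\int q(x)\,\Gamma(\vartheta+\varepsilon x)\,dx.\tag{9}$$

As $\eta\to0$, $P/\eta$ approaches $\Gamma(\vartheta)/\omega$ in regime (A), and $-\frac14\mathrm{Im}[e^{2i\vartheta}\hat q(2\varepsilon)]$ in regime (B). Each limit has exactly one minimum $\vartheta_0$ modulo $\pi$. For (A) this holds because $v_0-1$ changes sign exactly twice per period. We choose $\vartheta_0$ continuously in the parameters and put $\tau_1=2\sigma+2\min P$.

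**Lemma 2.** *There are $c_1>0$ and a number $\mathcal M_0$, continuous in the parameters, such that for small $\eta$:*

*(a) If $F(u)\le\tau_1+c_1\eta$ and $m(u)$ is large, then $\mathcal M(u)$ is within $1/4$ of $\mathcal M_0+\mathbb Z$.*

*(b) Some slice $w$ passes through $\mathcal T$ and has $F(w)\le\tau_1+c_1\eta/2$.*

*Proof.* Let $\delta=\eta^{2/5}$ and $\Lambda=\ln(1/\eta)$. Let $x_L$ and $x_R$ be the first and last points where $r=1-\delta$. Undoing (7) outside $[x_L,x_R]$ gives

$$F=F_{\rm in}+S(u(x_R))-S(u(x_L))+\int_{\rm out}\big[\tfrac12|Du|^2+U_0+Y\big].\tag{10}$$

By (S2), $r$ reaches $1-\theta$ inside the interval. So (8) gives $F_{\rm in}\ge2[\sigma-\Phi(1-\delta)]-C\eta^{6/5}$.

Outside, $W\ge\delta^2\rho$ and $|Y|\le C_0\eta\rho$. Therefore

$$\tfrac12r'^2+W+Y\ge|r'|\sqrt{2W-4C_0\eta\rho}+C_0\eta\rho .$$

The first term on the right integrates to at least $2\Phi(1-\delta)-C\eta\Lambda$. As $F\le2\sigma+C\eta$, we obtain $\int_{\rm out}\rho\le C\Lambda$. All terms containing $S$ or $Y$ in (10) are thus $O(\eta\Lambda)$.

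For $x>x_R$, write $\hat u=u/r$ and

$$\tfrac12|Du|^2+W=\tfrac12\big|Du+\sqrt{2W}\,\hat u\big|^2-\sqrt{2W}\,r'.$$

Do the same for $x<x_L$, with the opposite sign of the square root. Equation (10) now yields

$$F_{\rm in}\le C\delta^2,\qquad\int_{x_R}^\infty\big|Du+\sqrt{2W}\,\hat u\big|^2\le C\eta\Lambda.\tag{11}$$

By (S1), $u$ stays within $C\delta$ of $\mathcal T$ on $[x_L,x_R]$.

Let $x_1$ be the first point beyond $x_R$ where $r=\delta$, and put $X=f^{-1}(r)$. On $[x_R,x_1]$, both $r$ and $\sqrt W$ exceed $c\delta$. So (11) bounds the $L^2$ norms of $X'-1$ and $\hat u'-J\hat u$ there by $C\sqrt{\eta\Lambda}/\delta$. Since $X$ varies by $O(\Lambda)$, this interval has length $O(\Lambda)$. On it,

$$u(x)=f(x-x_0)\,e^{J(x-x_R)}\hat u(x_R)+O(\eta^{1/10}\Lambda),$$

where $f(x_R-x_0)=1-\delta$. Beyond $x_1$, (11) shows that $\rho$ and its integral are $O(\delta^2)$.

Define the edge phase $\vartheta_R=\varphi(x_R)+\varepsilon(x_0-x_R)$. For $s=0$ we have $Y=\varepsilon^2\rho\,\dot\Gamma(\varphi)+O(\eta^2\rho)$. Also $S(u(x_R))=\varepsilon\Gamma(\varphi(x_R))+O(\eta\delta)$. One integration by parts gives

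$$S(u(x_R))+\int_{x_R}^\infty Y=P(\vartheta_R)+O(\eta^{12/11}).$$

The symmetry $u(x)\to\bar u(-x)$ gives the corresponding result for the left edge. We conclude that

$$F\ge2\sigma+P(\vartheta_R)+P(-\vartheta_L)-C\eta^{12/11}.\tag{12}$$

The same profiles give

$$\pi\mathcal M=\vartheta_R-\vartheta_L+2\varepsilon\ell_0+O(\eta^{1/11}),\qquad \ell_0=\int\big[\zeta(f,0)-\mathbf 1_{x<0}\big]dx .$$

For small $c_1$, (12) forces both $\vartheta_R$ and $-\vartheta_L$ to lie within $\pi/16$ of $\vartheta_0$ modulo $\pi$. This proves (a), with $\mathcal M_0=2(\vartheta_0+\varepsilon\ell_0)/\pi$.

For (b), use the exact profile $f(x-x_0)e^{J(x-x_R)}\hat u_*(x_R)$ for $x>x_R$. For $x<x_R$, use $\tilde fu_*$, where $\tilde f$ is the translate of $f$ that makes the slice continuous. Cut off $\tilde f$ so that it equals $1$ far inside. Choose $x_R$ so that $\vartheta_R$ minimizes $P$, and build the left edge by reflection. By (S3), equality holds in (12) up to $O(\eta^{12/11})$. ∎

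***Size and pressure of a large droplet:*** From now on, constants may depend on $\eta$, and $o(\cdot)$ refers to $R\to\infty$. We write $A\approx B$ if $A/B$ can be made as close to $1$ as desired by taking first $\eta$ small and then $R$ large.

Let $G(Q)=\mathcal E_{\min}(Q)-\mu_0Q$. We claim that $G\approx2\pi\sigma R$. For the upper bound, apply (S3) to a radial profile $f$ multiplying $u_*$. For the lower bound, note that the mass outside $\{|r-1|<\theta\}$ is at most $CG=O(R)$. Then combine (8) with the coarea formula and the isoperimetric inequality.

Let $u$ be a ground state with chemical potential $\mu_0+p$. Write $F(y)$, $m(y)$ and $\mathcal M(y)$ for its slices, and put

$$T(y)=\|u_y(\cdot,y)\|^2,\qquad K(y)=\int_0^yT,\qquad\mathcal N(y)=\int_0^ym .$$

Translation invariance in $y$ gives the conservation law

$$F(y)=\tfrac12T(y)+p\,m(y).\tag{13}$$

It follows that the stretched state $u(x,y/t)$, of mass $tQ$, has excess energy

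$$G(Q)+(t-1)pQ+K(\infty)\frac{(t-1)^2}{t},\qquad K(\infty)\le G(Q).\tag{14}$$

Compare this with $G(tQ)\approx2\pi\sigma R\sqrt t$, for fixed $t$ close to $1$ on either side. The result is the Laplace law $p\approx\sigma/R$.

Next, integrate (8) along the vertical lines through the points of a slice where $r>1-\theta$. Each line crosses the edge twice, which gives $m(y)\le3.2R+CF(y)$. Hence $pm(y)\le3.3\sigma+CpF(y)$, and (13) shows that

$$F(y)>3.5\sigma\quad\Longrightarrow\quad F(y)\le CT(y).\tag{15}$$

Since $T(0)=0$, the central slice has $pm(0)=F(0)\le3.5\sigma$. This slice is nonzero. It must reach $r=1/2$, since otherwise $F(0)\ge cm(0)>pm(0)$. So $F(0)\ge c$ and $m(0)\ge cR$. Now (S2) and (8) show that $F(0)$ is at least $2\sigma(1-C\eta^{2/5})$, with $C$ as in Lemma 1. In particular, $m(0)\ge1.9R$.

Let $\nu\approx d_0$ be the mass of $u_*$ per stripe. Every slice satisfies

$$|m-\nu\mathcal M|\le C\big(\sqrt{mF}+F\big).\tag{16}$$

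To see this, consider $\int\zeta\,[r_*^2/(\varepsilon v)]\,\varphi'\,dx$. The bracket is periodic in $\varphi$ with mean $\nu/\pi$. Integrating its oscillating part by parts leaves $\nu\mathcal M+O(F)$, because $U\ge c$ wherever $\zeta$ varies. On the support of $\zeta$, which has measure at most $Cm$, the integrand differs from $\rho$ by $O(|u|_*+|u'-b|)$. Elsewhere $\rho\le CU$. The Cauchy-Schwarz inequality gives (16).

***Relaxing the sliding modes:*** A slice of bounded energy may still have phases that drift by $\sqrt R$ along its length. The next lemma removes this drift at a cost negligible compared with the surface energy.

**Lemma 3.** *Fix a slice $w$ that passes through $\mathcal T$. Let $u$ be a slice with $F(u)\le3.5\sigma$ and $R\le m(u)\le CR$, and let $cR^2\le Q'\le CR^2$. Then some configuration on a horizontal strip equals $u$ on both boundary lines, has mass $Q'$, and has excess energy at most*

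$$Q'F(w)/m(u)+o(R).$$

*Proof.* Fix a small $r_0$ with $4\Phi(1-r_0)-2\Phi(r_0)>3.6\sigma$. Let $I$ be the smallest interval containing $\{r\ge1-r_0\}$. By (8), $r>r_0$ throughout $I$. Hence

$$\int_I\mathrm{dist}(u,\mathcal T)^2+\|u\|^2_{H^1(\mathbb R\setminus I)}\le C,$$

and $|I|$ is comparable to $R$.

Cut $w$ at a point where it lies on $\mathcal T$ and insert whole periods of the stripe through that point. This gives a slice $w_I$ with $F(w_I)=F(w)$. After a translation, $w_I$ equals an exact stripe on $I$, apart from end pieces of bounded length. We call this stripe $u_*$.

Divide $I$ into blocks of length $L$, a large multiple of the period of $u_*$, and one leftover piece. Suppose that block $j$ contributes $F_j$ to $F(u)$. By Gronwall's inequality for $u'=b(u)$, on that block $u$ is within $C_L\sqrt{F_j}$ in $H^1$ of a stripe $e^{i\chi_j}u_*(x-x_j)$. We may take $\chi_j$ and $x_j$ bounded. Call the block good if this distance is at most $1$. All but $C_L$ blocks are good.

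Let $\beta(x)$ vanish outside the good blocks and at their ends, and rise to $1$ within unit distance of those ends. On block $j$, set

$$w^t=\beta\,e^{it\chi_j}u_*(x-tx_j),\qquad0\le t\le1 .$$

Then each of

$$\|u-w^1\|^2_{H^1},\qquad\|w^0-w_I\|^2_{H^1},\qquad F(w^t)$$

is at most $CR/L+C_L$. Also $\|\partial_tw^t\|^2\le CR$. For bounded slices, Lemma 1 gives $F(\tilde u)\le C[F(u)+\|\tilde u-u\|_{H^1}^2]$.

Now pass linearly from $u$ to $w^1$ over unit height. Then follow $w^t$ from $t=1$ to $t=0$ over height $\sqrt L$. Finally, pass linearly to $w_I$ over unit height. The total excess energy is at most $CR/\sqrt L+C_L$, and the mass used is $O(R\sqrt L)$.

Shifts and phase rotations preserve the mass of an uncut block. Hence $|m(w_I)-m(u)|\le CR/\sqrt L+o(R)$.

Keep $w_I$ constant over the height needed to reach the total mass $Q'$, and return to $u$ along the reversed path. The constant part costs at most $Q'F(w)/m(w_I)$. Letting $R\to\infty$ and then $L\to\infty$ proves the lemma. ∎

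***Cascade of transitions:*** Take a ground state and a height $y$ with $F(y)\le3.5\sigma$ and $m(y)\ge R$. Compress the ground state in $y$ by the factor $1-t$, with $t>0$ small. At the image of this slice, insert the strip of Lemma 3 with mass $tQ$. The total mass is again $Q$, so minimality and (14) give

$$0\le-tpQ+CRt^2+tQF(w)/m(y)+o(R).$$

Let $R\to\infty$ and then $t\to0$. We obtain

$$p\,m(y)\le F(w)+o(1)\qquad\text{whenever }F(y)\le3.5\sigma.\tag{17}$$

For $m(y)<R$ this holds trivially, because $pR\approx\sigma$.

Choose $w$ from Lemma 2(b). This slice is explicit, so the estimates are uniform on compact parameter sets. At $y=0$, (13) and (17) give $F(0)\le\tau_1+c_1\eta$ for large $R$. The central slice is therefore locked by Lemma 2(a). We define $M$ as the integer nearest to $\mathcal M(0)-\mathcal M_0$.

We have $F(0)\approx2\sigma$, so $m(0)=F(0)/p\approx2R$. Then (16) gives $M\approx2R/d_0$, which proves (i).

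If ground states converge in $H^2$, their central slices converge in $H^1(\mathbb R)$, and $M$ is eventually constant. By the Proposition, the points of a parameter path that admit a ground state with a given $M$ form a closed set. By (i), finitely many such sets cover the path, and under the hypothesis of (ii) at least two are nonempty. Since the path is connected, two of them intersect. A continuous choice of ground state would have constant $M$, contradicting (i). This proves (ii).

***Facets:*** We now fix the couplings. The aim is to show that $K(aR)=o(R)$ for some $a>0$.

First we show that changing the number of stripes costs transverse kinetic energy. Differentiating $\mathcal M(y)$ and integrating by parts gives the integral of $\pi^{-1}(d\zeta\wedge d\varphi)(u_y,u_x)$. This form is supported where $U\ge c$. Thus $|d\mathcal M/dy|\le C(T+F)$.

On slices with $F>\tau_1+c_1\eta$ we have $F\le CT$, either by (15) or by (13) and (17). On all other slices, $\mathcal M$ lies in one of the windows of Lemma 2(a), or else $m$ is bounded and so is $\mathcal M$, by (16).

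Choose a Lipschitz function $\Theta$ that is constant on each window and on this bounded range, with $\Theta(t)-t$ bounded. Then $|d\Theta(\mathcal M)/dy|\le CT$, and so

$$|\mathcal M(y)-\mathcal M(0)|\le C\,[1+K(y)].$$

With (16), this gives

$$m(0)-m(y)\le CK(y)+C\sqrt R\qquad\text{whenever }F(y)\le3.5\sigma.\tag{18}$$

Next we bound $K$ roughly. By (13), the band between $-y$ and $y$ has excess energy $2(K+p\mathcal N)$. Replace it by a band of the same mass in which the slice at $y$ is kept constant. Minimality gives $K+p\mathcal N\le\mathcal NF/m$, that is, $2mK\le\mathcal NT$. Hence $K/\mathcal N^2$ is nondecreasing, and

$$K(y)\le K(\infty)\,[2\mathcal N(y)/Q]^2 .$$

Since $\mathcal N(y)\le3.2Ry+CR$, we find $K(2aR)\le Ca^2R$ for large $R$. Here and below $C$ does not depend on $a$.

Take $a$ small. By (15), the heights in $[0,2aR]$ with $F>3.5\sigma$ have measure at most $Ca^2R$. At all other heights in this range, (18) gives $m\ge R$. We can therefore choose $y_1\in[aR,2aR]$ with

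$$F(y_1)\le3.5\sigma,\qquad m(y_1)\ge R,\qquad aR^2/2\le\mathcal N(y_1)\le CaR^2 .$$

Finally, let $\tau$ be the infimum of $F(w)$ over slices passing through $\mathcal T$. By (S2), a change of size $O(R^{-1/2})$ on a unit interval makes the central slice pass through $\mathcal T$. Hence $\tau\le F(0)+o(1)=pm(0)+o(1)$.

Replace the band $|y|<y_1$ by the strip of Lemma 3 with the same mass, taking $F(w)$ arbitrarily close to $\tau$. Minimality and (18) give

$$\begin{aligned}K(y_1)&\le\frac{\mathcal N(y_1)}{m(y_1)}\,[\tau-pm(y_1)]+o(R)\\&\le\frac{p\,\mathcal N(y_1)}{m(y_1)}\,[m(0)-m(y_1)]+o(R)\le Ca\,K(y_1)+o(R).\end{aligned}$$

For $Ca<1$, this proves $K(aR)=o(R)$.

The region $1/4<r<3/4$ has area at most $CG$. The Cauchy-Schwarz inequality therefore gives, for $|y|\le aR$,

$$\int|Z(r(x,y))-Z(r(x,0))|\,dx\le C\sqrt{G\,K(aR)}=o(R).$$

Let $I$ be the interval attached to the central slice in the proof of Lemma 3. Then $Z(r(\cdot,0))$ differs from $\mathbf 1_I$ by $O(1)$ in $L^1$. This proves (4) and completes the proof of the theorem. ∎

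Of the two regimes, (A) is the better suited to the functional (1). There $\gamma^2,\Omega\ll gn_0$, which is the condition for neglecting SOC in the fluctuation energy [10]. The density contrast is then only of order $\varepsilon^2$, but the transverse spin rotates fully across each stripe. Spin-resolved images and the outline of the cloud are thus the natural probes.

The theorem has limits. We have not computed $N_0$, the facet fraction $a$, or the allowed range of $\eta$. We have not shown that $M$ jumps by exactly one, nor bounded the accompanying jump of the chemical potential. The simulations of Ref. [7] have $\varepsilon\simeq13$ and $\omega\ge1$, outside both regimes. The final transition to the zero-momentum droplet is not treated here.

In conclusion, the two-dimensional spin-orbit-coupled mixture is self-bound at every atom number. In the two regimes studied, the edge of a large droplet locks its stripes, even though they are free to slide and bend in the bulk. The stripe phase then consists of infinitely many states separated by first-order transitions, and the droplet has macroscopic facets.

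**References**

[1] D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).

[2] D. S. Petrov and G. E. Astrakharchik, Phys. Rev. Lett. **117**, 100401 (2016).

[3] C. R. Cabrera *et al.*, Science **359**, 301 (2018); G. Semeghini *et al.*, Phys. Rev. Lett. **120**, 235301 (2018).

[4] L. D. Landau, *The equilibrium form of crystals* (1950), in *Collected Papers* (Pergamon, 1965).

[5] Y. Li, L. P. Pitaevskii and S. Stringari, Phys. Rev. Lett. **108**, 225301 (2012).

[6] J.-R. Li *et al.*, Nature **543**, 91 (2017).

[7] R. Sachdeva, M. Nilsson Tengstrand and S. M. Reimann, arXiv:2001.04751.

[8] J. Sánchez-Baena, J. Boronat and F. Mazzanti, arXiv:2007.04196.

[9] Y. Xiong and L. Yin, arXiv:2105.04172.

[10] H. Kaur, Ritu, Rajat, K. Suthar and S. Gautam, arXiv:2610.39361.

[11] A. Chambolle, M. Goldman and M. Novaga, Math. Ann. **359**, 123 (2014).

[12] W. M. Feldman and P. S. Morfe, arXiv:2108.00558.

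[13] R. Carles and C. Sparber, arXiv:2006.13523.

[14] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 223 (1984).

[15] H. Brezis and E. H. Lieb, Proc. Amer. Math. Soc. **88**, 486 (1983).

[16] O. Lopes, J. Differential Equations **124**, 378 (1996).

[17] I. E. Dzyaloshinskii, Sov. Phys. JETP **20**, 665 (1965).

[18] G. I. Martone and S. Stringari, arXiv:2107.06425.

[19] A. Fathi and A. Siconolfi, Invent. Math. **155**, 363 (2004).

[20] L. Modica, Arch. Rational Mech. Anal. **98**, 123 (1987).

[21] V. K. Melnikov, Trans. Moscow Math. Soc. **12**, 1 (1963).
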